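# When does a local patch determine the expectation values of a gapped PEPS?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anshu, Arad and Jain proposed to estimate local observables in a gapped projected entangled pair state (PEPS) from a patch of radius $\ell$. Their error bound needs the smallest nonzero eigenvalue of the patch density matrix to exceed $e^{-\ell/\xi}$, where $\xi$ is the correlation length, and this is not expected in two dimensions. Later algorithms assume gaps for a whole family of modified networks, or nearly isometric tensors. We show that the gap of one frustration-free Hamiltonian suffices whenever this eigenvalue is at least $e^{-\kappa\ell}$ for any constant $\kappa$. This covers all injective PEPS with bounded condition numbers. For translation-invariant states, the patch determines local expectation values up to $e^{-c\sqrt\ell}$, so precision $\epsilon$ is reached in time $\exp[O(\log^2(1/\epsilon))]$. Without translation invariance, the same holds at all but an arbitrarily small fraction of the sites. An explicit example shows that, under the same gap and eigenvalue hypotheses, no algorithm that reads only the patch can avoid exceptional sites.

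## I. Introduction

Projected entangled pair states [1] describe two-dimensional quantum states compactly, but it is hard to extract numbers from them. Contraction is #P-hard [2]. Estimating a local observable remains postBQP-hard even for injective tensors with constant condition number [3], although every injective PEPS is the unique ground state of a frustration-free parent Hamiltonian [4]. It is natural to ask whether a spectral gap of that Hamiltonian removes the difficulty.

Anshu, Arad and Jain [5] approached this question locally. The tensors in a ball $L$ of radius $\ell$ determine the support $V_L$ of the reduced density matrix $\rho_L$. Their basic algorithm compresses an observable to $V_L$ and brackets its expectation value by the extreme eigenvalues. They proved that the error is at most $e^{-\ell/\xi}/\lambda$, where $\lambda$ is the smallest nonzero eigenvalue of $\rho_L$. As they pointed out, this says little in 2D, where $\lambda$ itself decays exponentially in $\ell$, at a rate that can far exceed $1/\xi$.

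Other guarantees rest on assumptions beyond the gap. Local topological quantum order [6] postulates that the boundary condition does not matter. Schwarz, Buerschaper and Eisert [7] treated injective PEPS with a *uniform* gap, meaning that the parent Hamiltonian stays gapped as tensors are removed one by one. Harley, Witteveen and Malz [3] showed that this method takes polynomial time in 2D, and applied it to nearly isometric tensors. Midha et al. [8] analyzed belief propagation, also for nearly isometric tensors. Two recent preprints [9] derive an area law and PEPS approximations from a global gap alone, but give no contraction algorithm.

In this paper we assume only the gap of the given frustration-free Hamiltonian and a bound $\lambda\ge e^{-\kappa\ell}$, with $\kappa$ an arbitrary constant. We prove that *every* boundary condition then reproduces the ground state at most sites of the patch (Theorem 3). Taking medians turns this into an algorithm with error $e^{-c\sqrt\ell}$ (Theorem 4). For translation-invariant states it has no exceptional sites. We know of no earlier convergence guarantee that covers all gapped, translation-invariant, injective PEPS in 2D. The result also applies to $G$-injective PEPS, an extension asked for in Ref. [7], under the conditions described in Sec. II.

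The proof compares two exponents. Every state in $V_L$ occurs in $\rho_L$ with weight at least $e^{-\kappa\ell}$. On the other hand, Kuwahara, Arad, Amico and Vedral [10] showed that a gap suppresses deviations of a spatial average by $e^{-c\ell}$. These bounds have the same order, so they do not decide the question. We construct an observable that equals the spatial average on $V_L$, but whose deviations are suppressed by $e^{-c\ell\sqrt{\log\ell}}$.

Several ingredients are borrowed. Deriving concentration from a gap by tilting the state is classical [11], and is also used in Ref. [9]. Expanding products of weighted Hamiltonians is the technique of Knabe and of Gosset and Mozgunov [12]. The diffusive relation between energy and distance in frustration-free systems appears in Ref. [13]. A classical precedent for our conclusion is the result of Bodineau and Martinelli that the 2D kinetic Ising model is gapless in the ordered phase, even with plus boundary conditions [14].

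The result has limits. It concerns exact ground states of frustration-free Hamiltonians, so it does not explain the numerical results of Ref. [5] on frustrated chains. The running time is quasi-polynomial, whereas a uniform gap gives polynomial time. The constants are too large for practical use.

Section II lists the assumptions, and Sec. III presents the algorithm and the main theorems. Section IV proves the estimate on boundary conditions. Section V gives the counterexample, and Sec. VI concludes.

## II. Statement of the problem

Consider spins of dimension $d$ on an $N\times N$ square lattice, open or periodic. Let $H=\sum_e h_e$ be a sum over nearest-neighbor edges, with $0\le h_e\le1$. Let $\Omega$ be a unit vector with $h_e\Omega=0$ for all $e$. We write $\langle F\rangle=\langle\Omega|F|\Omega\rangle$, and denote by $Q_e\ge h_e$ the projector onto the range of $h_e$.

Distances are measured in the maximum norm, and $L_x(b)$ is the ball of radius $b$ around $x$. The patch is $L=L_0(\ell)$, and its central part is $L'=L_0(\lfloor\ell/2\rfloor)$. We assume that $L_0(\ell+1)$ fits in the lattice. As above, $\rho_L$ is the reduced state of $\Omega$, $V_L$ is its support, and $\lambda$ is its smallest nonzero eigenvalue. Let $P_V$ project onto $V_L$. Every $Q_e$ with $e$ inside $L$ annihilates $V_L$.

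We make two assumptions. The first is that, for some $0<\Delta\le1$ and every operator $F$ supported in $L$,

$$\sum_e\|Q_eF\Omega\|^2\ \ge\ \Delta\left(\|F\Omega\|^2-|\langle F\rangle|^2\right).\tag{G}$$

The sum runs over the whole lattice. Thus (G) holds whenever $\Omega$ is the unique ground state of $H$ and the gap is at least $\Delta$. Nothing is assumed about restrictions of $H$ to subregions. The second assumption is

$$\lambda\ge e^{-\kappa\ell}.\tag{A}$$

The following elementary lemma supplies (A) for the usual classes of PEPS.

**Lemma 1.** *Let $\Omega\propto\bigotimes_vT_v\,\Omega_0$, where each on-site operator $T_v$ has singular values in $[1,\chi]$. Let $1\le a\le\ell$ be an integer. Suppose that in $\Omega_0$, operators on $L_0(j)$ are uncorrelated with operators outside $L_0(j+a)$, for $j=\ell-a$ and $j=\ell$. Then $\lambda\ge\chi^{-16a(2\ell+1)}\lambda_0$, where $\lambda_0$ is the corresponding eigenvalue for $\Omega_0$.*

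*Proof.* Let $T_{\rm in}$ be the product of the $T_v$ on $L_0(\ell-a)$. For operators $A,A'$ on the complement $L^c$, expectation values in $\Omega_0$ obey

$$\langle A^\dagger T_{\rm in}^\dagger T_{\rm in}A'\rangle_0=\langle T_{\rm in}^\dagger T_{\rm in}\rangle_0\,\langle A^\dagger A'\rangle_0 .$$

The vectors $A\Omega_0$ span the Schmidt support on $L$, tensored with the Hilbert space of $L^c$. Hence $T_{\rm in}$ is proportional to an isometry on that support. The same argument applies to the product outside $L_0(\ell+a)$. Neither factor changes the normalized Schmidt coefficients.

The remaining operators, at most $8a(2\ell+1)$ in number, decrease no Schmidt coefficient. Each of them increases the norm by at most a factor $\chi$. ∎

For an injective PEPS with bond dimension $D$ and condition numbers at most $\chi$, take the polar decomposition of each tensor. Then $\Omega_0$ consists of on-site isometries applied to maximally entangled bonds, so $a=1$ and $\lambda_0=D^{-4(2\ell+1)}$. Therefore (A) holds with

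$$\kappa=48\ln\chi+12\ln D.$$

The lemma also applies to $G$-injective PEPS in the regular representation. There $\Omega_0$ is the $G$-isometric PEPS, which has a flat entanglement spectrum and zero correlation length [15].

In that case the ground space may be degenerate. Let $\Pi$ project onto it, let $\Delta$ be the gap above it, and suppose that $\|\Pi A\Pi-\langle A\rangle\Pi\|\le\sqrt{\lambda/2}\,\|A\|$ for all $A$ on $L$. This holds for large $N$ if the global ground states become locally indistinguishable. The operator $A=(F-\langle F\rangle)P_V$ satisfies $\lambda\|A\|^2\le\|A\Omega\|^2$, so $\|\Pi A\Omega\|^2\le\frac12\|A\Omega\|^2$. Hence (G) holds with $\Delta/2$.

**Problem 1.** *Given $V_L$ and Hermitian operators $B_x$ supported in $L_x(1)$, with $\|B_x\|\le1$ and $x\in L'$, estimate $\langle B_x\rangle$ with an error that tends to zero as $\ell$ grows.*

We call an instance *homogeneous* if all the $\langle B_x\rangle$ equal one number $\langle B\rangle$. The main example is a translation-invariant state, with $B_x$ the translates of one observable.

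## III. The median algorithm

Fix an integer $b\ge2$ with $b^2<\ell$. Let $P_x$ project onto the support of the reduced state of $\Omega$ on $L_x(b)$. This is also the support of the corresponding partial trace of $P_V$, so it is determined by $V_L$. Put $\hat B_x=P_xB_xP_x$. The algorithm has three steps.

1. Choose any density matrix $\sigma$ supported in $V_L$.
2. For each $x\in L'$, compute a median $m_x$ of the outcome of measuring $\hat B_x$ in $\sigma$.
3. For a homogeneous instance, output a median $m$ of the numbers $m_x$.

The analysis has two parts. The first is Lemma 2 of Ref. [5], which says that the measurement is sharply peaked in the true ground state. The Appendix checks that it follows from (G).

**Lemma 2.** *Under* (G),

$$\|(\hat B_x-\langle B_x\rangle)\Omega\|\le\epsilon_b:=(1+\Delta/36)^{-\frac12\lfloor(b-2)/4\rfloor}.$$

Passing from $\rho_L$ to $\sigma$ directly would cost a factor $1/\lambda$ in probability. The second part, proved in Sec. IV, avoids this cost.

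**Theorem 3.** *There is an absolute constant $C\ge1$ with the following property. Assume* (G) *and* (A), *and let $b\ge1$ be an integer with $b^2<\ell$. For $x\in L'$, let $O_x$ be Hermitian and supported in $L_x(b)$, with $\|O_x\|\le1$. Then every density matrix $\sigma$ supported in $V_L$ satisfies*

$$\frac1{|L'|}\sum_{x\in L'}\big|\operatorname{Tr}(\sigma O_x)-\langle O_x\rangle\big|\ \le\ \frac{C(1+\kappa)}{\sqrt{\Delta\,\ln(\ell/b^2)}}.\tag{1}$$

The decay in (1) is slow. A median, however, only needs the right side to be a small constant, and this allows $b$ to be proportional to $\sqrt\ell$.

**Theorem 4.** *Assume* (G) *and* (A). *Let $0<\eta<1$ and*

$$\ell\ \ge\ b^2\exp\!\left[\frac{16C^2(1+\kappa)^2}{\Delta\,\eta^2}\right].\tag{2}$$

*For every choice of $\sigma$, the bound $|m_x-\langle B_x\rangle|\le2\epsilon_b$ holds at all but a fraction $\eta$ of the sites of $L'$. If the instance is homogeneous and* (2) *holds with $\eta=1/3$, then*

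$$\langle B\rangle\in[\,m-2\epsilon_b,\ m+2\epsilon_b\,].$$

*Proof.* Let $O_x$ be the spectral projector of $\hat B_x$ onto the eigenvalues farther than $2\epsilon_b$ from $\langle B_x\rangle$. Lemma 2 and Chebyshev's inequality give $\langle O_x\rangle\le1/4$.

Call $x$ bad if $\operatorname{Tr}(\sigma O_x)\ge1/2$. Each bad site contributes at least $1/4$ to the sum in (1). By (2), the right side of (1) is at most $\eta/4$, so at most a fraction $\eta$ of the sites is bad.

At any other site, more than half of the probability lies within $2\epsilon_b$ of $\langle B_x\rangle$, and hence so does every median. In the homogeneous case, at least two thirds of the $m_x$ lie within $2\epsilon_b$ of $\langle B\rangle$, and so does $m$. ∎

With the largest $b$ allowed by (2), the error is $O(e^{-c\sqrt\ell})$, where $c>0$ depends only on $\Delta$, $\kappa$ and $\eta$.

To bound the running time, let $\Omega$ be a PEPS with constant $d$ and $D$. Let $|I_\alpha\rangle$ be the patch vectors obtained by fixing the virtual boundary indices. As in Ref. [5], we assume that they span $V_L$, which is automatic for injective tensors. Choose $\sigma\propto\sum_\alpha|I_\alpha\rangle\langle I_\alpha|$.

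The marginal of $\sigma$ on $L_x(b)$ has $d^{2(2b+1)^2}=e^{O(\ell)}$ entries. Each entry is found in $e^{O(\ell)}$ operations by contracting the patch column by column. The support of this marginal gives $P_x$, and diagonalizing $\hat B_x$ gives $m_x$. We count arithmetic operations and treat diagonalization as a polynomial-time step. Precision $\epsilon$ then costs

$$e^{O(\ell)}=\exp\!\big[O(\log^2(1/\epsilon))\big],$$

independently of $N$.

Theorem 3 also shows that the basic algorithm of Ref. [5] converges in 2D once the observable is averaged, and that a gap excludes the coexistence of translation-invariant phases.

**Corollary 5.** *(i) For a homogeneous instance satisfying* (G) *and* (A), *let $\bar B$ be the average of the $B_x$. The extreme eigenvalues of $P_V\bar BP_V$ on $V_L$ enclose $\langle B\rangle$ and lie within $C(1+\kappa)/\sqrt{\Delta\ln\ell}$ of it.*

*(ii) Suppose the parent Hamiltonian of a fixed injective tensor has gap at least $\Delta$ on a sequence of tori with $N\to\infty$. Then the PEPS converge locally along this sequence. The limit is the only translation-invariant state of the infinite lattice whose marginal on $L$ is supported in $V_L$ for every $\ell$.*

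*Proof.* For (i), apply (1) with $b=1$ to the extreme eigenvectors. For (ii), note that $V_L$ does not depend on $N$, so every local limit point is a state of the stated kind. Let $\omega$ be any such state and $O$ a local observable. Applying (1) to the translates of $O$, with $\ell=\lfloor(N-3)/2\rfloor$, gives $\langle O\rangle_N\to\omega(O)$. ∎

## IV. Insensitivity to the boundary condition

We now prove Theorem 3. We replace each block average by an observable that has the same expectation values on $V_L$ but creates much less energy. The ground state can then be tilted strongly by these observables while its energy stays below the gap.

### A. A weighted energy estimate

Fix a set $\mathcal E$ of edges. For a nonnegative weight $u$ on $\mathcal E$, define

$$H_u=\sum_{e\in\mathcal E}u_e^2Q_e,\qquad E_u(\psi)=\langle\psi|H_u|\psi\rangle .$$

We write $E(\psi)$ when $u\equiv1$. Vectors need not be normalized. We write $e\sim f$ if two distinct edges of $\mathcal E$ share a site. Each edge has at most six such neighbors.

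**Lemma 6.** *Let $s>0$, $0\le u\le1$ and $v\ge0$. Suppose that for all $e\sim f$,*

$$|u_e-u_f|\le\frac1s,\qquad|v_e-v_f|\le\frac{1+v_e}s .$$

*Put $R_s=(1+s^2H_u/36)^{-1}$. Let $O$ be an operator with $\|O\|\le1$ that commutes with $Q_e$ whenever $v_e\ne0$. Then for every vector $\zeta$,*

$$E_v(R_sO\zeta)\le\tfrac43E_u(R_sO\zeta)+4E_v(\zeta).$$

*Proof.* Set $c_{ef}=u_ev_f-u_fv_e$. Expanding the anticommutator gives

$$\tfrac12\{H_u,H_v\}=\Big(\sum_eu_ev_eQ_e\Big)^2+\tfrac12\sum_{e,f}c_{ef}^2Q_eQ_f .$$

The square is positive and $c_{ee}=0$. For disjoint edges, $Q_eQ_f\ge0$. For $e\sim f$, the inequality $(Q_e+Q_f)^2\ge0$ gives $\{Q_e,Q_f\}\ge-Q_e-Q_f$.

Since $c_{ef}=u_e(v_f-v_e)-v_e(u_f-u_e)$, neighboring edges satisfy

$$s^2c_{ef}^2\le2u_e^2(1+v_e)^2+2v_e^2\le4u_e^2+6v_e^2 .$$

Consequently,

$$\tfrac12\{H_u,H_v\}\ \ge\ -\tfrac12\sum_e\sum_{f\sim e}c_{ef}^2Q_e\ \ge\ -\frac{12H_u+18H_v}{s^2}.$$

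Let $\varphi=R_sO\zeta$, so that $O\zeta=\varphi+s^2H_u\varphi/36$. The last inequality yields

$$\operatorname{Re}\langle\varphi|H_v|O\zeta\rangle\ge\tfrac12E_v(\varphi)-\tfrac13E_u(\varphi).$$

By Cauchy–Schwarz, the left side is at most $\frac14E_v(\varphi)+E_v(O\zeta)$. The commutation assumption gives $E_v(O\zeta)\le E_v(\zeta)$. Rearranging proves the lemma. ∎

### B. Slow observables

Let $S$ be an $r\times r$ square of sites, with $r>2b$. Let $S^+$ consist of the sites within distance $3r$ of $S$. Let $\mathcal E$ be the set of all edges touching $S^+$, and assume that they lie inside $L$. For observables $O_x$ as in Theorem 3, put

$$\bar O=\frac1{r^2}\sum_{x\in S}O_x,\qquad k=\ln\frac r{2b}.$$

For fixed $b$, applying $\bar O$ to a zero-energy state typically creates energy of order $1/r^2$. The next lemma gains a factor $1/k$, with a constant that does not depend on $b$. It does not use the gap.

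**Lemma 7.** *There is a Hermitian operator $g$ supported in $S^+$, with $\|g\|\le1$, such that:*

*(a) $\operatorname{Tr}(\sigma g)=\operatorname{Tr}(\sigma\bar O)$ for every $\sigma$ supported in $V_L$.*

*(b) For every vector $\psi$, with an absolute constant $C_0\ge1$,*

$$E(g\psi)\le C_0\left(\frac{\|\psi\|^2}{r^2k}+E(\psi)\right).$$

*Proof.* Identify each edge with its midpoint, and let $t_e$ be its distance from $S$. Neighboring edges are at distance at most 1. Write $[y]_0^1=\min\{1,\max\{0,y\}\}$, and define

$$u_e=[\,3-t_e/r\,]_0^1,\qquad g=R_r\,\bar O\,R_r .$$

This weight satisfies the hypothesis of Lemma 6 for every $s\le r$. Edges with $u_e\ne0$ lie inside $S^+$, so $g$ has the stated support and norm. Since $R_r\sigma=\sigma$, property (a) holds. We prove (b) in four steps, writing $\zeta=R_r\psi$.

*Step 1: the right resolvent.* The spectral theorem gives $\|\zeta\|\le\|\psi\|$ and $E_u(\zeta)\le E_u(\psi)\le E(\psi)$. Lemma 6 with $s=r$, $O=1$ and $v\equiv1$ then gives

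$$E(\zeta)\le6E(\psi).\tag{3}$$

*Step 2: the edge of the block.* Take $v_e=[\,t_e/r-1\,]_0^1$. This weight vanishes on every edge touching the support of $\bar O$, and $u_e^2+v_e^2\ge1$ everywhere. Since $g\psi=R_r\bar O\zeta$, Lemma 6 gives

$$E(g\psi)\le\tfrac73E_u(R_r\bar O\zeta)+4E(\zeta)\le\tfrac73E_u(R_s\bar O\zeta)+4E(\zeta)\tag{4}$$

for every $s\le r$. The second inequality holds because $y/(1+s^2y/36)^2$ is nonincreasing in $s$ for $y\ge0$.

*Step 3: separating the sites.* Fix $s\in[2b,r]$ and let $\varphi_x=R_sO_x\zeta$. Define

$$w^x_e=\min\left\{\frac rs,\ \exp\frac{\max\{0,|e-x|-s\}}{2s}\right\},\qquad v^x_e=w^x_e-1 .$$

The weight $v^x$ is nonnegative and at most $r/s$. It vanishes on all edges touching $L_x(b)$. On neighboring edges, $w^x$ changes by a factor of at most $e^{1/(2s)}\le1+1/s$. Lemma 6 therefore applies with $O=O_x$, and

$$\sum_eu_e^2(w_e^x)^2\|Q_e\varphi_x\|^2\le2E_u(\varphi_x)+2E_{v^x}(\varphi_x)\le5E_u(\varphi_x)+\frac{8r^2}{s^2}E(\zeta).$$

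In two dimensions, there is an absolute constant $C_1$ such that for every $e$,

$$\sum_{x\in S}(w_e^x)^{-2}\le s^2+\sum_{x\in\mathbb Z^2}\exp\big(1-|e-x|/s\big)\le C_1s^2 .$$

Cauchy–Schwarz thus gives $\|\sum_xQ_e\varphi_x\|^2\le C_1s^2\sum_x(w_e^x)^2\|Q_e\varphi_x\|^2$. Multiplying by $u_e^2/r^4$ and summing over $e$, we obtain

$$E_u(R_s\bar O\zeta)\le\frac{5C_1}{r^4}\sum_{x\in S}s^2E_u(R_sO_x\zeta)+8C_1E(\zeta).\tag{5}$$

*Step 4: averaging over scales.* For every $y>0$,

$$\int_0^\infty\frac{s^2y}{(1+s^2y/36)^2}\,\frac{ds}s=18 .$$

The vector $O_x\zeta$ does not depend on $s$. The spectral theorem for $H_u$ therefore gives

$$\int_{2b}^{r}s^2E_u(R_sO_x\zeta)\,\frac{ds}s\le18\|\psi\|^2 .$$

Insert (5) into (4), and average over $s\in[2b,r]$ with the probability measure $ds/(ks)$. The result is

$$E(g\psi)\le\frac{210\,C_1}{r^2k}\|\psi\|^2+(19C_1+4)E(\zeta).$$

Together with (3), this proves (b). ∎

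### C. Tilting the ground state

Take squares $S_1,\dots,S_M$ as above, whose edge sets $\mathcal E_i$ are pairwise disjoint. Let $g_i$ be the operators from Lemma 7, and let $X=\sum_ig_i$. The $g_i$ commute with one another, and $g_i$ commutes with every $Q_e$ with $e\notin\mathcal E_i$. Write $E^{(i)}(\psi)=\sum_{e\in\mathcal E_i}\|Q_e\psi\|^2$.

**Lemma 8.** *Assume* (G). *Let $0<\delta\le\frac12$ satisfy $C_0\delta^2\le\frac12$ and $4C_0M\delta^2\le\Delta r^2k$. Then*

$$\big\langle e^{2\delta(X-\langle X\rangle)}\big\rangle\le e^{6+2M\delta^2}.$$

*Proof.* Define

$$F=\prod_i(1-\delta g_i)^{-1},\qquad\Psi=F\Omega .$$

For $|y|\le1/2$ we have $y\le-\ln(1-y)\le y+y^2$. Hence the following commuting operators satisfy

$$e^{\delta X}\le F\le e^{\delta X+M\delta^2}.\tag{6}$$

For $e\in\mathcal E_i$, the vector $(1-\delta g_i)\Psi=\prod_{j\ne i}(1-\delta g_j)^{-1}\Omega$ is annihilated by $Q_e$. Thus $Q_e\Psi=\delta Q_eg_i\Psi$, and Lemma 7 gives

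$$E^{(i)}(\Psi)=\delta^2E^{(i)}(g_i\Psi)\le\frac{C_0\delta^2}{r^2k}\|\Psi\|^2+\tfrac12E^{(i)}(\Psi).$$

The projectors outside $\bigcup_i\mathcal E_i$ annihilate $\Psi$. Therefore

$$\sum_e\|Q_e\Psi\|^2\le\frac{2C_0M\delta^2}{r^2k}\|\Psi\|^2\le\frac\Delta2\|\Psi\|^2 .$$

By (G), it follows that $\langle F\rangle\ge\|\Psi\|/\sqrt2$.

Next apply (G) to $\delta X$, and Lemma 7 with $\psi=\Omega$:

$$\delta^2\big\langle(X-\langle X\rangle)^2\big\rangle\le\frac{\delta^2}\Delta\sum_iE^{(i)}(g_i\Omega)\le\frac{C_0M\delta^2}{\Delta r^2k}\le\frac14 .$$

Let $Z$ be the spectral projector onto $\delta(X-\langle X\rangle)>2$. Chebyshev's inequality gives $\langle Z\rangle\le1/16$. By (6) and Cauchy–Schwarz,

$$\frac{\|\Psi\|}{\sqrt2}\le\langle F(1-Z)\rangle+\langle FZ\rangle\le e^{\delta\langle X\rangle+2+M\delta^2}+\frac{\|\Psi\|}4 .$$

Since $1/\sqrt2-1/4>e^{-1}$, we get $\|\Psi\|\le e^{\delta\langle X\rangle+3+M\delta^2}$. Finally, (6) gives $\langle e^{2\delta X}\rangle\le\|\Psi\|^2$. ∎

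### D. Proof of Theorem 3

Let $\Lambda=\ln(\ell/b^2)$. The left side of (1) is at most 2. By enlarging $C$, we may therefore assume that $\Lambda$ exceeds a large absolute constant. We may also change the sign of each $O_x$, so it suffices to prove (1) without absolute values. Set $O_x=0$ for $x\notin L'$, and choose

$$r=\big\lfloor\sqrt{\ell/\Lambda}\big\rfloor,\qquad\delta=\frac1{32}\sqrt{\frac\Delta{C_0\Lambda}} .$$

For large $\Lambda$ we have

$$\frac{\ell}{4\Lambda}\le r^2\le\frac\ell\Lambda,\qquad k\ge\frac\Lambda4,\qquad4r+1\le\frac\ell2 .$$

Tile the plane by $r\times r$ squares and keep those that meet $L'$. There are at most $4\ell^2/r^2$ of them, and their edge sets lie inside $L$. Divide them into 64 classes according to their tile coordinates modulo 8. Within a class, the sets $S^+$ are at distance at least $r+1$, so the edge sets are disjoint.

For a class of $M$ squares,

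$$4C_0M\delta^2\le\frac{\Delta\ell^2}{64\Lambda r^2}\le\Delta r^2k ,$$

so Lemma 8 applies. By (A), $\sigma\le P_V\le e^{\kappa\ell}\rho_L$. Jensen's inequality then gives

$$e^{2\delta(\operatorname{Tr}(\sigma X)-\langle X\rangle)}\le\operatorname{Tr}\big(\sigma e^{2\delta(X-\langle X\rangle)}\big)\le e^{\kappa\ell+6+2M\delta^2}.$$

Take logarithms, use Lemma 7(a) for both $\sigma$ and $\rho_L$, and sum over the classes:

$$\frac1{r^2}\sum_{x\in L'}\big(\operatorname{Tr}(\sigma O_x)-\langle O_x\rangle\big)\le\frac{32(\kappa\ell+6)}\delta+\frac{4\ell^2\delta}{r^2}.$$

Since $|L'|\ge\ell^2$ and $r^2\le\ell/\Lambda$, the average over $L'$ is at most

$$\frac{32(\kappa+6)}{\delta\Lambda}+4\delta\le\frac{C(1+\kappa)}{\sqrt{\Delta\Lambda}} .$$

This is (1). ∎

## V. A counterexample at a single site

One might hope that a better algorithm would remove the exceptional sites from Theorem 4. Under (G) and (A) alone this is impossible, even if the algorithm also reads the Hamiltonian in the patch.

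**Theorem 9.** *For every $\ell\ge1$ there are two frustration-free nearest-neighbor Hamiltonians $H^\pm$ with the following properties.*

1. *Each has a unique ground state and a gap of at least $1/6$.*
2. *Both ground states are PEPS with $d=4$ and $D\le2$, and satisfy* (A) *with $\kappa=23$.*
3. *The two systems have the same tensors in $L$, the same Hamiltonian terms touching $L$, and the same $V_L$.*
4. *A norm-one observable at the center of $L$ has expectation value above $0.96$ in one ground state and below $-0.96$ in the other.*

*Proof.* We use the standard encoding of a classical Gibbs distribution as a tensor network [16], for an Ising chain whose couplings grow linearly. Let $J=2\ell+3$ and $q=1/8$. On qubits $z_0,\dots,z_J\in\{\pm1\}$, define

$$\psi(z)=\prod_{j:\ z_{j-1}\ne z_j}q^{\,j}.$$

Let $\Omega^\pm$ be the normalized restriction of $\psi$ to $z_J=\pm1$.

*The Hamiltonian.* For $j<J$, fix the neighbors of $z_j$. As a function of $z_j$, the amplitude $\psi$ is then proportional to a unit vector $\phi$. Let $p_j$ act as $1-|\phi\rangle\langle\phi|$ on qubit $j$, controlled on its neighbors. Let $p_J$ project onto $z_J=\mp1$, and put $K=\sum_{j=0}^Jp_j$. A vector in the kernel of $K$ has $z_J=\pm1$, and all its single-flip amplitude ratios are fixed. So the kernel is spanned by $\Omega^\pm$.

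*The gap.* Let $n_j$ project onto $z_j\ne z_{j+1}$. In $\phi$, the amplitude of $z_j\ne z_{j+1}$ relative to that of $z_j=z_{j+1}$ is either $q$ or $q^{2j+1}$. Hence $\|p_j-n_j\|\le q$.

For $j\le J-2$, the kernel of $p_j+p_{j+1}$ contains one vector for each assignment of the qubits other than $z_j,z_{j+1}$. Its dimension is thus at least that of the kernel of $n_j+n_{j+1}$. By Weyl's inequality, the nonzero eigenvalues of $p_j+p_{j+1}$ are at least $1-2q$. Squaring this operator gives

$$\{p_j,p_{j+1}\}\ge-2q(p_j+p_{j+1}).$$

All other pairs of terms commute. Therefore $K^2\ge(1-4q)K=K/2$.

*The embedding.* Place qubits $2i$ and $2i+1$ at the site $(i,0)$, for $0\le i\le\ell+1$. Only the last pair lies outside $L$. Pin every other site to a fixed state with an on-site projector. The projectors can be assigned to edges, at most three per edge, with $p_J$ on an edge that does not touch $L$. Dividing their sum by 3 defines $H^\pm$ and proves property 1.

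*The patch.* The states are PEPS in which each bond along the chain carries the value of the next qubit. The tensors in $L$ do not depend on the sign. Let $I_\pm$ be the normalized patch vectors for $z_{J-1}=\pm1$. Then

$$\rho_L^\pm=(1-\theta)|I_\pm\rangle\langle I_\pm|+\theta|I_\mp\rangle\langle I_\mp|,\qquad\theta=\frac{q^{2J}}{1+q^{2J}},$$

so the supports agree. Moreover, $\langle I_+|I_-\rangle=2q^{J-1}/(1+q^{2J-2})\le1/4$. Thus $\lambda\ge3\theta/4\ge q^{2J+1}\ge e^{-23\ell}$. This proves properties 2 and 3.

*The observable.* The variables $z_{j-1}z_j$ are independent in both ground states. Hence

$$\pm\langle z_0\rangle_\pm=\prod_{j=1}^J\frac{1-q^{2j}}{1+q^{2j}}\ge1-\frac2{63}>0.96 .$$

This proves property 4. ∎

The construction also shows that (A) cannot simply be dropped from Theorem 4. Put such a chain on every row of $L$, starting at its left side and ending just beyond its right side. The two systems then look identical inside the patch but disagree at every one of its sites, and $\lambda=e^{-\Theta(\ell^2)}$.

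## VI. Conclusions

In two dimensions, the gap of a frustration-free Hamiltonian overcomes any boundary cost that is linear in the perimeter. For translation-invariant PEPS, this removes both the condition $\kappa<1/\xi$ needed in Ref. [5] and the uniform gap needed in Ref. [7]. For inhomogeneous states satisfying (G) and (A), the patch determines the expectation values at almost all sites, and it can fail to determine them at a given site.

Three questions remain open. The first is whether the error $e^{-c\sqrt\ell}$ can be improved to $e^{-c\ell}$, which would give polynomial time. The square root arises because each block receives only a bounded tilt, so at least of order $\ell$ blocks are needed.

The second is whether exceptional sites can occur for injective tensors with bounded condition numbers. The example of Sec. V is not of this kind.

The third concerns frustrated Hamiltonians. Our theorems apply to their PEPS ground states whenever the parent Hamiltonian is also gapped. We do not know whether the gap of the frustrated Hamiltonian is enough by itself.

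## Appendix: Proof of Lemma 2

This is the light-cone argument of Refs. [5, 17], with the gap entering only through (G). We use the detectability lemma in the form of Ref. [18]. Suppose that each projector $Q_e$ in a finite family commutes with all but at most six others. Let $W$ be the product of the operators $1-Q_e$, in any order. Then for every $\psi$,

$$\sum_e\|Q_eW\psi\|^2\le36\left(\|\psi\|^2-\|W\psi\|^2\right).\tag{7}$$

Take the edges inside $L_x(b)$, ordered in four layers of disjoint edges. Define

$$\psi_n=W^n(B_x-\langle B_x\rangle)\Omega .$$

These vectors are orthogonal to $\Omega$, and $\|\psi_0\|\le1$.

When a layer acts on a vector $F\Omega$, the factors that do not touch the support of $F$ are absorbed by $\Omega$. Hence $\psi_n=F_n\Omega$, with $F_n$ supported in $L_x(4n+1)$.

Let $n\le n_*:=\lfloor(b-2)/4\rfloor$. Then only edges inside $L_x(b)$ contribute to the energy of $\psi_n$. Combining (G) with (7) gives

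$$(1+\Delta/36)\|\psi_n\|^2\le\|\psi_{n-1}\|^2 .$$

Finally, $P_xW=P_x$ and $P_x\Omega=\Omega$. Therefore $(\hat B_x-\langle B_x\rangle)\Omega=P_x\psi_{n_*}$, whose norm is at most $\epsilon_b$. ∎
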